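# A short proof of the Eisele–Margolis theorem on units of order $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisele and Margolis proved that if a finite group $G$ has a Sylow subgroup of prime order $p$, then every unit of order $p$ in $\mathbb ZG$ is conjugate in $\mathbb QG$ to an element of $\pm G$. We deduce this from one lemma on Jordan blocks and one double count on the Brauer tree.

## 1. Introduction

Zassenhaus conjectured that, for a finite group $G$, every unit of finite order in $\mathbb ZG$ is conjugate in $\mathbb QG$ to an element of $\pm G$. This is false in general [EM1], but the following case holds.

**Theorem 1** (Eisele–Margolis [EM2, Theorem 1.2]). *Let $p$ be a prime and let $G$ be a finite group whose Sylow $p$-subgroups have order $p$. Then every unit of order $p$ in $\mathbb ZG$ is conjugate in $\mathbb QG$ to an element of $\pm G$.*

**The known proof.** The only earlier proof I know is that of [EM2]. It uses the lattice method of Bächle and Margolis [BM1, BM2], which goes back to an argument of Hertweck and was extended to arbitrary Brauer trees of defect 1 by Caicedo and Margolis [CM]. Besides the classical facts recalled in Section 2, it needs:

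- a filtration theorem for lattices over ramified rings;
- the description of module extensions by Littlewood–Richardson tableaux, the symmetry of Littlewood–Richardson coefficients, and a series of lemmas on skew tableaux;
- an induction over subtrees [CM, Proposition 4.3], followed by two more inductions at the exceptional vertex;
- an analysis of a hypothetical counterexample, done separately for the two signs of that vertex.

**What is new.** We give a direct proof which needs none of these four ingredients. Lemma 2 bounds the multiplicity of an eigenvalue on a lattice by numbers of Jordan blocks on its modular composition factors. A weighting of the Brauer tree makes these bounds cancel in the alternating sum over the vertices. The resulting inequality says exactly that a partial augmentation is non-negative. All primes and all trees are treated at once, and no result of [EM2] or [CM] is used.

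Restricting lattices to the group generated by the unit is the idea of the lattice method. Counting the Jordan blocks above a size determined by a subtree is an idea of [CM]. The direct proof of Lemma 2, the weighting and the double count are the contribution of this note.

The proof occupies Sections 3 and 4. Section 5, which is not needed for Theorem 1, shows that the same count also applies to units of composite order and recovers the main theorem of [CM].

## 2. Classical facts

Let $\langle g\rangle$ be a Sylow $p$-subgroup of $G$, of order $p$. Put
$$H=\{j\in(\mathbb Z/p)^\times : g^j \text{ is conjugate to } g\},\qquad m=|H|.$$
The classes of elements of order $p$ are represented by the $g^a$, with one $a$ from each coset of the subgroup $H$. Characters take values in $\overline{\mathbb Q}_p$ and are extended linearly to the group algebra. Fix a primitive $p$-th root of unity $\zeta\in\overline{\mathbb Q}_p$.

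**(A) Partial augmentations.** For $y\in G$ and $u\in\mathbb ZG$, let $\varepsilon_y(u)$ be the sum of the coefficients of $u$ on the conjugacy class of $y$. Suppose that $u$ is a unit of order $p$ and augmentation $1$. Then $\varepsilon_y(u)=0$ unless $y$ has order $p$ (Berman–Higman [S, (1.4)], and [H, Theorem 2.3]). If $\varepsilon_y(u)\ge0$ for all $y$, then $u$ is conjugate in $\mathbb QG$ to an element of $G$ [MRSW, Theorem 2.5].

**(B) The Brauer tree** (Brauer [B]; see [F, Chapter VII] and [N, Chapter 11]). The principal $p$-block of $G$ is described by a tree with $m+1$ vertices. The vertices are the $m$ non-exceptional irreducible characters, among them $1_G$, and one exceptional irreducible character $\theta$. The edges are the simple modules of the block in characteristic $p$. Give each vertex $\chi$ a sign $\delta_\chi=\pm1$, so that $\delta_{1_G}=1$ and adjacent vertices have opposite signs. For a suitable choice of $\theta$ the following hold.

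- **(B1)** The composition factors of the reduction of a lattice affording $\chi$ are the edges at $\chi$, each occurring once.
- **(B2)** If $y\in G$ has $p$-part $g^a\neq1$, then
$$\delta_\chi\chi(y)=1\quad(\chi\ne\theta),\qquad \delta_\theta\theta(y)=-\sum_{j\in aH}\zeta^j .$$

If $m=p-1$, there is no true exceptional vertex, and $\theta$ may be any vertex other than $1_G$.

**(C) Fields of definition.** Every central simple algebra over a $p$-adic field is split by a finite unramified extension [R, (31.10)]. So there is a finite unramified extension $K$ of $\mathbb Q_p$, containing the $(|G|/p)$-th roots of unity, such that each vertex $\chi$ is afforded by a $G$-lattice $L_\chi$ over the valuation ring of $K(\chi)$.

The extension $K(\zeta)/K$ is totally ramified with Galois group $(\mathbb Z/p)^\times$. By (B2), $K(\chi)=K$ for $\chi\ne\theta$, and $K(\theta)\subseteq K(\zeta)^H$. Hence all the fields $K(\chi)$ have the same residue field, a splitting field for $G$, and their ramification indices $e_\chi$ over $\mathbb Q_p$ satisfy
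$$e_\chi=1\quad(\chi\neq\theta),\qquad e_\theta\le\frac{p-1}{m}.\tag{1}$$

## 3. A lemma on Jordan blocks

Let $C=\langle u\rangle$ be a group of order $p$, and put $x=u-1$. Let $R\subset\overline{\mathbb Q}_p$ be the valuation ring of a finite extension of $\mathbb Q_p$, with uniformizer $\pi$, residue field $k$ and ramification index $e$. Thus $kC=k[x]/(x^p)$.

For a $kC$-module $S$, let $n_a(S)$ be the number of Jordan blocks of $u$ on $S$ of size greater than $a$. For an $RC$-lattice $L$, put $\bar L=L/\pi L$, and let $\mu_\omega(L)$ be the multiplicity of $\omega$ as an eigenvalue of $u$ on $L$.

**Lemma 2.** *Let $L$ be an $RC$-lattice such that $\bar L$ has a filtration by $kC$-submodules with factors $S_1,\dots,S_s$. Let $t_1,\dots,t_s\ge0$ be integers whose sum $t$ satisfies $et<p-1$. Then, for every primitive $p$-th root of unity $\omega$,*
$$\sum_i n_{p-1-t_i}(S_i)\ \le\ \mu_\omega(L)\ \le\ \sum_i n_{t_i}(S_i).$$

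*Proof.* First observe that, for any $RC$-lattice $Q$,
$$x^t\bar Q=0\quad\Longrightarrow\quad\mu_\omega(Q)=0.\tag{2}$$
Indeed, $x^t/\pi$ is then an endomorphism of $Q$, so its eigenvalues are integral. But if $p$ is given valuation $1$, then $(\omega-1)^t/\pi$ has valuation $\frac{t}{p-1}-\frac1e<0$.

Write the filtration as $0=M_0\subseteq\dots\subseteq M_s=\bar L$, with $S_i=M_i/M_{i-1}$. Let $a_1,\dots,a_s\in\{0,\dots,p-1\}$. Decompose $S_i$ into Jordan blocks and choose a generator of each block of size greater than $a_i$. These generators define a map
$$f_i\colon (kC)^{n_{a_i}(S_i)}\to S_i.$$
Its cokernel is the sum of the remaining blocks, so it is killed by $x^{a_i}$. Its kernel is a sum of modules $x^bkC$ with $b>a_i$, so it is killed by $x^{p-1-a_i}$.

Lift the chosen generators from $S_i$ to $M_i$, and then to $L$. Together the lifts define an $RC$-homomorphism
$$f\colon(RC)^n\to L,\qquad n=\sum_i n_{a_i}(S_i).$$
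Its reduction $\bar f$ is block triangular, with diagonal blocks $f_i$. By the snake lemma, applied at each step of the filtration,
$$x^{\sum a_i}\ \text{ kills }\operatorname{coker}\bar f,\qquad x^{\sum(p-1-a_i)}\ \text{ kills }\ker\bar f .$$
Note that $\mu_\omega((RC)^n)=n$.

Take $a_i=t_i$, and let $Q$ be $\operatorname{coker}f$ modulo its $R$-torsion. Then $\bar Q$ is a quotient of $\operatorname{coker}\bar f$. So $\mu_\omega(Q)=0$ by (2), and $\mu_\omega(L)\le n$.

Take instead $a_i=p-1-t_i$, and let $Q=\ker f$. As $L$ is torsion-free, $Q$ is an $R$-direct summand of $(RC)^n$, and hence $\bar Q$ embeds in $\ker\bar f$. So $\mu_\omega(Q)=0$ by (2), and $n\le\mu_\omega(L)$. ∎

## 4. Proof of Theorem 1

Let $u\in\mathbb ZG$ be a unit of order $p$. If its augmentation is $-1$, then $p=2$, and either $u=-1$ or we may replace $u$ by $-u$. So assume that $u$ has augmentation $1$. We regard all $G$-modules as modules for $C=\langle u\rangle$.

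**Step 1.** *For every primitive $p$-th root of unity $\omega$,*
$$\sum_\chi\delta_\chi\,\mu_\omega(L_\chi)\le0,\tag{3}$$
*where $\chi$ runs over the vertices of the tree.*

Give the vertices the weights
$$w(1_G)=0,\qquad w(\theta)=p-m,\qquad w(\chi)=1\ \text{ for the other $m-1$ vertices}.$$
The total weight is $p-1$. For an edge $S$ at a vertex $\chi$, let $t(\chi,S)$ be the total weight of the vertices that are cut off from $\chi$ when $S$ is deleted. If $\chi^+$ and $\chi^-$ are the positive and negative ends of $S$, then $t(\chi^+,S)+t(\chi^-,S)=p-1$. We may therefore put
$$N(S)=n_{t(\chi^+,S)}(S)=n_{p-1-t(\chi^-,S)}(S).$$

Each vertex other than $\chi$ is cut off from $\chi$ by exactly one edge at $\chi$. Hence
$$\sum_{S\text{ at }\chi}t(\chi,S)=p-1-w(\chi).$$
This equals $m-1$ for $\chi=\theta$, and $p-2$ for $\chi\ne 1_G,\theta$. By (1) and (B1), Lemma 2 applies to $L_\chi$ and the integers $t(\chi,S)$ for every $\chi\ne1_G$. We use its upper bound at positive vertices and its lower bound at negative vertices:
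$$\mu_\omega(L_\chi)\le\sum_{S\text{ at }\chi}N(S)\quad(\delta_\chi=1),\qquad\quad \mu_\omega(L_\chi)\ge\sum_{S\text{ at }\chi}N(S)\quad(\delta_\chi=-1).$$
The first inequality also holds for $\chi=1_G$, because $u$ acts trivially on $L_{1_G}$ and the left side is $0$. Every edge has one end of each sign, so
$$\sum_{\delta_\chi=1}\mu_\omega(L_\chi)\ \le\ \sum_S N(S)\ \le\ \sum_{\delta_\chi=-1}\mu_\omega(L_\chi).$$
This is (3).

**Step 2.** *For $\omega=\zeta^j$, the left side of (3) equals $-\varepsilon_{g^j}(u)$.*

Put $\Psi=\sum_\chi\delta_\chi\chi$. Since every edge has one end of each sign, (B1) shows that $\Psi$ vanishes on elements of order prime to $p$. In particular $\Psi(1)=0$. By (B2),
$$\Psi(y)=\sum_{j\in aH}(1-\zeta^j)\qquad\text{if $y$ has $p$-part } g^a\neq 1.\tag{4}$$
We compute $\Psi(u)$ in two ways. From (A) and (4),
$$\Psi(u)=\sum_{j=1}^{p-1}\varepsilon_{g^j}(u)\,(1-\zeta^j).\tag{5}$$
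From the eigenvalues of $u$,
$$\Psi(u)=\Psi(u)-\Psi(1)=-\sum_{j=1}^{p-1}\Big(\sum_\chi\delta_\chi\,\mu_{\zeta^j}(L_\chi)\Big)(1-\zeta^j).$$
The numbers $1-\zeta^j$, for $1\le j\le p-1$, are linearly independent over $\mathbb Q$, because a rational polynomial of degree less than $p$ that vanishes at $1$ and at $\zeta$ is zero. Comparing coefficients proves the claim.

By Steps 1 and 2, $\varepsilon_y(u)\ge0$ for every $y$ of order $p$. By (A), $u$ is conjugate in $\mathbb QG$ to an element of $G$. ∎

## 5. Supplement: units of composite order

We keep the hypothesis on $G$. For $v\in\mathbb ZG$ and $1\le j\le p-1$, let $\sigma_j(v)$ be the sum of the coefficients of $v$ at the elements whose $p$-part is conjugate to $g^j$.

**Proposition 3.** *Let $v\in\mathbb ZG$ be a unit of augmentation $1$ and order $pr$, where $p\nmid r$, and let $u$ be its $p$-part. Then $\sigma_j(v)=\varepsilon_{g^j}(u)$ for all $j$.*

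*Proof.* Write $v=uz$, where $z$ is a power of $v$ of order $r$. We may assume that $K$ contains the $r$-th roots of unity. For each such root $\xi$, put $b_\xi=\frac1r\sum_{i=0}^{r-1}\xi^{-i}z^i$. These idempotents have coefficients in the valuation ring of $K$ and commute with $u$. Moreover,
$$v-u=\sum_{\xi\ne1}(\xi-1)\,ub_\xi .$$

Fix $\xi\neq1$, and repeat Step 1 with $b_\xi L_\chi$ and $b_\xi S$ in place of $L_\chi$ and $S$. As $b_\xi$ has augmentation $0$, the modules at the vertex $1_G$ and on its edge are now zero. Both bounds of Lemma 2 therefore hold at every vertex, and the count also works with all signs reversed. Hence
$$\sum_\chi\delta_\chi\,\mu_\omega(b_\xi L_\chi)=0$$
for every primitive $p$-th root of unity $\omega$. By (B1), we also have $\sum_\chi\delta_\chi\operatorname{rank}(b_\xi L_\chi)=0$. Thus $\Psi(ub_\xi)=0$.

It follows that $\Psi(v)=\Psi(u)$. By (4), $\Psi(v)=\sum_j\sigma_j(v)(1-\zeta^j)$. Now compare coefficients with (5). ∎

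**Corollary 4** (Caicedo–Margolis [CM, Theorem 1.1]). *Let $q\neq p$ be a prime. If $\mathbb ZG$ has a unit $v$ of augmentation $1$ and order $pq$, then $G$ has an element of order $pq$.*

*Proof.* By Proposition 3 and (A), the coefficients of $v$ at the elements of order divisible by $p$ sum to $1$. Since $v$ does not have order $p$, its coefficients at the elements of order $p$ sum to a multiple of $p$ [BM2, Lemma 2.2]. So $\varepsilon_y(v)\ne0$ for some $y$ whose order is a proper multiple of $p$. The order of such a $y$ divides the order of $v$ [H, Theorem 2.3], and hence equals $pq$. ∎
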